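\documentclass[11pt,a4paper]{article}
\usepackage[body={155mm,245mm},top=25mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}

\begin{document}
\title{Excessive Backlog Probabilities of Two Parallel Queues:\\
A Short Error Analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be the random walk on ${\mathbb Z}_+^2$ that records the lengths of
two stable parallel queues with utilization rates $\rho_2\le\rho_1<1$, and let
$p_n(x)$ be the probability that, starting from $x$, the total backlog reaches
$n$ before the system empties. Let $q_n(x)$ be the probability that the total
ever reaches $n$ when the first component is allowed to become negative.
\"Unl\"u and Sezer proved that $q_n(\lfloor nx\rfloor)$ approximates
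$p_n(\lfloor nx\rfloor)$ with exponentially small relative error when
$x(1)>0$ and $x(1)+x(2)<1$. We give a short and elementary proof of their
theorem. It consists of one application of Dynkin's formula, whose terms are
estimated with a sum of two exponentials and a coupling that adds one customer
to the system. No large deviations analysis and no truncation of time is
needed. The proof uses only stability, so it also removes the two technical
assumptions of the original result.
\end{abstract}

\section{Introduction}
Let $e_1,e_2$ be the unit vectors of ${\mathbb Z}^2$ and let $I_1,I_2,\dots$
be independent increments with
\[
P(I_k=e_i)=\lambda_i>0,\qquad P(I_k=-e_i)=\mu_i>0,\qquad i=1,2,
\]
where $\lambda_1+\lambda_2+\mu_1+\mu_2=1$. The constrained walk $X$ moves from
$X_k$ to $X_k+I_{k+1}$ if this point is in ${\mathbb Z}_+^2$, and stays put
otherwise. It is the embedded chain of two $M/M/1$ queues working side by
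side. Write
\[
S(x)\doteq x(1)+x(2),\qquad
\partial_i\doteq\{x\in{\mathbb Z}^2:x(i)=0\},\qquad
A_n\doteq\{x\in{\mathbb Z}_+^2:S(x)\le n\},
\]
and $\tau_n\doteq\inf\{k\ge0:S(X_k)=n\}$. For $n\ge1$ the quantity of interest
is
\[
p_n(x)\doteq P_x(\tau_n<\tau_0),\qquad x\in A_n,
\]
the probability that a shared buffer of size $n$ fills up before both queues
are empty. Set
\[
\rho_i\doteq\frac{\lambda_i}{\mu_i},\qquad
r\doteq\frac{\lambda_1+\lambda_2}{\mu_1+\mu_2}.
\]
Our only assumption is stability, $\rho_1,\rho_2<1$. We label the queues so
that $\rho_2\le\rho_1$; since $r$ is a weighted average of $\rho_1$ and
$\rho_2$,
\begin{equation}\label{as:order}
\rho_2\le r\le\rho_1<1.
\end{equation}

Sezer \cite{S15,S18} proposed to approximate probabilities such as $p_n$ by
viewing the walk from a corner of $A_n$ and discarding the distant constraint.
Let $\bar X$ be the walk on ${\mathbb Z}\times{\mathbb Z}_+$ with the
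increments $I_k$ in which only the jumps $-e_2$ from $\partial_2$ are
canceled. Define $\bar\tau_n\doteq\inf\{k\ge0:S(\bar X_k)=n\}$ and
\[
q_n(x)\doteq P_x(\bar\tau_n<\infty),\qquad
x\in\bar A_n\doteq\{x\in{\mathbb Z}\times{\mathbb Z}_+:S(x)\le n\}.
\]
The map $T_n(x)\doteq(n-x(1),x(2))$ turns $\bar X$ into the limit process
$Y=T_n(\bar X)$ of \cite{US}, and $\bar\tau_n$ into
$\tau\doteq\inf\{k\ge0:Y_k(1)=Y_k(2)\}$. Thus
$q_n(x)=P_{T_n(x)}(\tau<\infty)$.

The main theorem of \"Unl\"u and Sezer \cite[Theorem 6.1]{US} says that $q_n$
approximates $p_n$ away from $\partial_1$ with exponentially decaying relative
error, provided that $\rho_1\ne\rho_2$ and $r^2<\rho_2$. Results of the same
type are known for two tandem queues \cite{S18}, for their Markov modulated
version \cite{KS} and for tandem networks in any dimension \cite{S25}; the
simple walk in three dimensions is studied in \cite{A}. We refer to
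\cite[Section 6]{S18} for the wider literature on $p_n$. Our purpose is to
give a much shorter proof of the theorem of \cite{US}. Section
\ref{s:compare} describes what it owes to these works and where it departs
from them.

\subsection{Summary of the analysis}
We prove the following.
\begin{theorem*}[Theorem \ref{t:main}(ii)]
Assume \eqref{as:order}. Let $x\in{\mathbb R}_+^2$ satisfy $x(1)+x(2)<1$ and
$x(1)>0$, and put $x_n=\lfloor nx\rfloor$. For every
$0<c<x(1)\log(1/\rho_1)$ there is an $N$ such that
\[
\frac{|P_{x_n}(\tau_n<\tau_0)-P_{T_n(x_n)}(\tau<\infty)|}
{P_{x_n}(\tau_n<\tau_0)}<e^{-cn},\qquad n>N.
\]
\end{theorem*}

The idea is to evaluate $q_n$ along the path of $X$. Because $q_n$ is harmonic
for $X$ off $\partial_1$, the error $p_n-q_n$ accumulates only during the
visits of $X$ to $\partial_1$, and each visit contributes at most the size of
$q_n$ there. The proof has three steps:
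\begin{enumerate}
\item upper and lower bounds on $q_n$ (Section \ref{s:q});
\item a bound on expected sums over a busy cycle (Section \ref{s:cycle});
\item Dynkin's formula, which combines the two (Section \ref{s:together}).
\end{enumerate}
Apart from optional sampling, we rely only on the gambler's ruin formula and
the cycle representation of an invariant measure. Both are stated where they
are used.

Throughout, $Lf(x)\doteq{\mathbb E}_x[f(X_1)]-f(x)$ and
$\bar Lf(x)\doteq{\mathbb E}_x[f(\bar X_1)]-f(x)$. We fix
$\gamma\in(1,1/\rho_1)$ and put
\[
a\doteq\gamma r,\qquad b\doteq\gamma\rho_1,\qquad\text{so that}\qquad
\rho_2\le r<a\le b<1\quad\text{and}\quad b>\rho_1 .
\]
Constants may depend on $\gamma$ and the jump probabilities, but not on $n$ or
the starting point.

\section{Bounds on $P_y(\tau<\infty)$}\label{s:q}
Define
\[
W(x)\doteq a^{n-S(x)}+Kb^{n-x(1)},\qquad
K\doteq\frac{1}{(1-b)(\mu_1-\lambda_1/b)}>0 .
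\]
\begin{proposition}\label{p:q}
For $x\in\bar A_n$,
\[
\max\big(r^{n-S(x)},\,\rho_1^{n-x(1)}\big)\le q_n(x)\le W(x).
\]
\end{proposition}
\begin{proof}
Let $Z_k=x+I_1+\dots+I_k$ be the unconstrained walk. Then
$\bar X_k(1)=Z_k(1)$ and $\bar X_k(2)\ge\max(Z_k(2),0)$, so $S(\bar X_k)$
dominates both $S(Z_k)$ and $Z_k(1)$. As $S(\bar X)$ cannot skip a level,
$\bar\tau_n<\infty$ whenever one of these two walks reaches $n$. By the
gambler's ruin formula, a walk with steps in $\{-1,0,1\}$ whose up and down
probabilities have ratio $\theta<1$ ever gains $m\ge0$ with probability
$\theta^m$. The ratio is $r$ for $S(Z)$ and $\rho_1$ for $Z(1)$, and the lower
bound follows.

For the upper bound, note that for any $\theta>0$
\begin{align}
\bar L\,\theta^{n-S(x)}&=(1-\theta)\Big(\frac{\lambda_1+\lambda_2}{\theta}
-\mu_1-\mu_2+\mu_2 1_{\partial_2}(x)\Big)\theta^{n-S(x)},\label{e:L1}\\
\bar L\,\theta^{n-x(1)}&=(1-\theta)\Big(\frac{\lambda_1}{\theta}-\mu_1\Big)
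\theta^{n-x(1)}.\label{e:L2}
\end{align}
Since $r<a\le b<1$, and $S(x)=x(1)$ on $\partial_2$, \eqref{e:L1} gives
\[
\bar L\,a^{n-S(x)}\le 1_{\partial_2}(x)\,a^{n-x(1)}\le b^{n-x(1)},
\qquad x\in\bar A_n .
\]
By \eqref{e:L2}, $K\bar L\,b^{n-x(1)}=-b^{n-x(1)}$. Hence $\bar LW\le0$ on
$\bar A_n$, and $W(\bar X_{k\wedge\bar\tau_n})$ is a positive supermartingale.
Because $W\ge1$ where $S=n$, we get $W(x)\ge P_x(\bar\tau_n\le k)$ for every
$k$. Now let $k\to\infty$.
\end{proof}

\section{Expected sums over a busy cycle}\label{s:cycle}
For $x\in{\mathbb Z}_+^2$ define
\[
G_\theta(x)\doteq{\mathbb E}_x\Big[\sum_{0\le k<\tau_0}\theta^{-X_k(2)}\Big];
\]
in particular $G_\theta(0)=0$ and $G_1(x)={\mathbb E}_x[\tau_0]$.
\begin{proposition}\label{p:G}
For each $\theta\in(\rho_2,1]$ there is a $C_\theta<\infty$ such that
\[
G_\theta(x)\le C_\theta\,S(x)\,\theta^{-x(2)},\qquad x\in{\mathbb Z}_+^2 .
\]
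\end{proposition}
\begin{proof}
The chain $X$ is irreducible, and the summable measure
$\nu(z)=\rho_1^{z(1)}\rho_2^{z(2)}$ satisfies detailed balance, so it is
invariant. An irreducible chain with a summable invariant measure $\nu$ is
recurrent, and when started at $0$ it spends on average $\nu(z)/\nu(0)$ steps
at $z$ before its first return to $0$ \cite[Theorems 1.7.5--1.7.7]{N}.
Conditioning on the first step from $0$, we obtain
\[
1+\lambda_1G_\theta(e_1)+\lambda_2G_\theta(e_2)
=\sum_{z\in{\mathbb Z}_+^2}\nu(z)\theta^{-z(2)}
=\frac{1}{(1-\rho_1)(1-\rho_2/\theta)} .
\]
Therefore $C_\theta\doteq\max(G_\theta(e_1),G_\theta(e_2))$ is finite.

Now run $X$ from $x$ and a copy $X'$ from $x+e_i$, using the same increments.
The difference $X'-X$ equals $e_i$ until a jump $-e_i$ is canceled for $X$ but
not for $X'$, and equals $0$ from then on. So before the time $\tau_0$ at
which $X$ empties we have
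$\theta^{-X'_k(2)}\le\theta^{-e_i(2)}\theta^{-X_k(2)}$, and at that time
$X'\in\{0,e_i\}$. The strong Markov property at $\tau_0$ gives
\[
G_\theta(x+e_i)\le\theta^{-e_i(2)}G_\theta(x)+C_\theta .
\]
Multiplying by $\theta^{x(2)+e_i(2)}\le1$ shows that
$g(x)\doteq\theta^{x(2)}G_\theta(x)$ satisfies $g(x+e_i)\le g(x)+C_\theta$.
Since $g(0)=0$, it follows that $g(x)\le C_\theta S(x)$.
\end{proof}

\section{Completion of the error analysis}\label{s:together}
\begin{theorem}\label{t:main}
Assume \eqref{as:order}.
\begin{enumerate}
\item[(i)] For every $\gamma\in(1,1/\rho_1)$ there is a $C<\infty$ such that
\begin{equation}\label{e:main}
|p_n(x)-q_n(x)|\le C\,n\,\gamma^n\rho_1^{x(1)}\,q_n(x)
\qquad\text{for all }n\ge1\text{ and }x\in A_n .
\end{equation}
\item[(ii)] Let $x\in{\mathbb R}_+^2$, $x(1)+x(2)<1$, $x(1)>0$ and
$x_n=\lfloor nx\rfloor$. If $0<c<x(1)\log(1/\rho_1)$, then
$|p_n(x_n)-q_n(x_n)|/p_n(x_n)<e^{-cn}$ for all large $n$.
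\end{enumerate}
\end{theorem}
\begin{proof}
(i) Let $z\in A_n$ with $S(z)<n$. The Markov property gives $\bar Lq_n(z)=0$.
The walks $X$ and $\bar X$ differ only in the jump $-e_1$ from $\partial_1$,
so
\[
Lq_n(z)=\mu_1\big(q_n(z)-q_n(z-e_1)\big)1_{\partial_1}(z).
\]
By Proposition \ref{p:q}, and because $W$ increases in its first argument,
both $q_n(z)$ and $q_n(z-e_1)$ lie in $[0,W(z)]$. Therefore
\begin{equation}\label{e:defect}
|Lq_n(z)|\le W(0,z(2))=a^{n-z(2)}+Kb^n .
\end{equation}
The time $\tau_{0,n}\doteq\tau_0\wedge\tau_n$ has finite mean by Proposition
\ref{p:G}, and $q_n$ is bounded. So we may apply optional sampling at
$\tau_{0,n}$ to the martingale $q_n(X_k)-\sum_{j<k}Lq_n(X_j)$. As $q_n=1$
where $S=n$, this gives Dynkin's formula
\begin{equation}\label{e:dynkin}
p_n(x)+q_n(0)P_x(\tau_0<\tau_n)
=q_n(x)+{\mathbb E}_x\Big[\sum_{0\le k<\tau_{0,n}}Lq_n(X_k)\Big].
\end{equation}
Insert \eqref{e:defect} and $q_n(0)\le a^n+Kb^n$, and use Proposition
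\ref{p:G} with $\theta=a$ and $\theta=1$:
\begin{align}
|p_n(x)-q_n(x)|&\le a^n\big(1+G_a(x)\big)+Kb^n\big(1+G_1(x)\big)\notag\\
&\le C'n\big(a^{n-x(2)}+b^n\big)
\le C'n\gamma^n\big(r^{n-x(2)}+\rho_1^n\big),\label{e:abs}
\end{align}
where $C'=\max(1+C_a,K(1+C_1))$. Finally, $r\le\rho_1$ and the lower bound of
Proposition \ref{p:q} give
\[
r^{n-x(2)}=r^{x(1)}r^{n-S(x)}\le\rho_1^{x(1)}q_n(x),\qquad
\rho_1^n=\rho_1^{x(1)}\rho_1^{n-x(1)}\le\rho_1^{x(1)}q_n(x).
\]
This proves \eqref{e:main} with $C=2C'$.

(ii) Choose $\gamma>1$ with $c+\log\gamma<x(1)\log(1/\rho_1)$; then
$\gamma<1/\rho_1$. By (i),
\[
|p_n(x_n)-q_n(x_n)|\le\epsilon_n\,q_n(x_n),\qquad
\epsilon_n\doteq Cn\gamma^n\rho_1^{nx(1)-1}=o(e^{-cn}).
\]
For large $n$ this implies $p_n(x_n)\ge(1-\epsilon_n)q_n(x_n)>0$, and the
relative error is at most $\epsilon_n/(1-\epsilon_n)<e^{-cn}$.
\end{proof}

The proof of the theorem is complete. The next two remarks are optional
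refinements.

\begin{remark}\label{r:log}{\em
If $\rho_1\ne\rho_2$, then \eqref{e:main} holds with $\gamma=1$. Indeed, in
this case $\rho_2<r<\rho_1$, so $K'\doteq\mu_2/(\lambda_1/r-\mu_1)>0$. By
\eqref{e:L1} and \eqref{e:L2}, the function
\[
W'(x)\doteq r^{n-S(x)}+K'\big(\rho_1^{n-x(1)}-r^{n-x(1)}\big)
\]
satisfies $\bar LW'=(1-r)\mu_2r^{n-x(1)}(1_{\partial_2}-1)\le0$, and
$W'\ge r^{n-S(x)}$ on $\bar A_n$. The supermartingale argument of Proposition
\ref{p:q} gives $q_n(x)\le r^{n-S(x)}+K'\rho_1^{n-x(1)}$, and the proof of (i)
applies with $(a,b,K)=(r,\rho_1,K')$. So the relative error already tends to
$0$ when the distance of the starting point from $\partial_1$ is at least
$(1+\delta)\log n/\log(1/\rho_1)$, for any $\delta>0$.}
\end{remark}

\begin{remark}{\em
The theorem of \cite{US} does not specify the constant $c$, but for some $x$
the estimates behind it have a better exponent than \eqref{e:abs}. That
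exponent can be recovered from \eqref{e:abs}. Let $\sigma\le\tau_{0,n}$ be the
first time $X$ hits $\partial_1\cup\{S=n\}$, and let
$f(x)=r^{-x(2)}(r/\rho_1)^{x(1)}$. Off $\partial_1$ we have
$Lf=\mu_2(1-r)f1_{\partial_2}\le1$, so
${\mathbb E}_x[f(X_\sigma)]\le f(x)+C_1n$. The function $p_n-q_n$ is
$X$-harmonic up to time $\sigma$ and vanishes where $S=n$, while $f=r^{-x(2)}$
on $\partial_1$. Applying \eqref{e:abs} at $X_\sigma$ therefore gives
\[
|p_n(x)-q_n(x)|\le C''n^2\gamma^n
\big(r^{n-x(2)}(r/\rho_1)^{x(1)}+\rho_1^n\big)
\]
for a constant $C''$. The last factor decays at the rate $V_\sigma(0,\cdot)$
of \cite[Section 5]{US}.}
\end{remark}

\section{Comparison with earlier proofs}\label{s:compare}
\paragraph{The difference $p_n-q_n$}
The proof in \cite{US} bounds separately, for $X$ and for $\bar X$, the
probability of touching $\partial_1$ and then reaching level $n$. For this it
mollifies a two stage subsolution of a Hamilton--Jacobi--Bellman equation and
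converts it into a supermartingale. The more recent treatment of tandem
networks in \cite{S25} builds its supermartingale directly from exponential
functions, but it too proceeds in stages. Here the identity \eqref{e:dynkin}
replaces both estimates, and no upper bound on $p_n$ is required.

\paragraph{Truncation of time}
The supermartingales of \cite{US,S25} contain a correction that grows with
time, so these proofs have to cut off long paths. In \cite{US} this takes an
exponential tail bound for $\tau_{0,n}$ and a construction showing that
${\mathbb E}_y[z^\tau1_{\{\tau<\infty\}}]$ is finite for some $z>1$. The
condition $r^2<\rho_2$ enters the error analysis through that construction.
Our correction is additive, and the first moments in Proposition \ref{p:G}
are enough to control it.

\paragraph{Bounds on $q_n$ and on the denominator}
The exponentials that we use, $r^{n-S(x)}$, $\rho_1^{n-x(1)}$, $r^{n-x(2)}$
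and the $f$ of the last remark, all correspond to gradients found in
\cite{US}. The upper bound in Proposition \ref{p:q} adapts an idea of Sezer
\cite{S25} for tandem networks: moving the bases of the exponentials off their
critical values gives simple superharmonic functions, with no need for
distinct rates. A uniform bound of the form \eqref{e:main} also has its
precedent in \cite{S25}. For the denominator, \cite{US} constructs a
subharmonic function of $X$. We measure the error against $q_n$ instead, for
which gambler's ruin suffices.

\paragraph{Standard tools}
Comparing two generators, and coupling copies of a chain that differ by one
individual, are familiar from the generator approach to Stein's method; see
Barbour \cite{B}. The product form invariant measure was used to estimate
overflow probabilities by Glasserman and Kou \cite{GK}. What is new here is
the observation that these tools reduce the theorem of \cite{US} to
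Propositions \ref{p:q} and \ref{p:G}.

\section{Conclusion}
The approximation theorem of \cite{US} holds for every stable pair of parallel
queues. This includes the cases $r^2\ge\rho_2$ and $\rho_1=\rho_2$, which
\cite[Sections 8 and 9]{US} left for future work. We have treated only the
error of the approximation. The evaluation of $P_y(\tau<\infty)$ in
\cite[Section 7]{US} is a separate problem, and the formulas there still
depend on the two technical assumptions. The identity \eqref{e:dynkin} uses
little that is special to parallel queues, and it would be interesting to see
whether it also shortens the error analysis for tandem and Markov modulated
networks.

\end{document}
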